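\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{maintheorem}{Theorem \ref{thm:main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\supp}{\operatorname{supp}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\DX}{\mathcal{D}_{\mathcal{X}}}
\newcommand{\DY}{\mathcal{D}_{\mathcal{Y}}}
\newcommand{\FX}{F_{\mathcal{X}}}
\newcommand{\FY}{F_{\mathcal{Y}}}
\newcommand{\dwp}{d_{W,p}}
\newcommand{\dgwi}{d_{GW,\infty}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}

\begin{document}

\title{A Counting Proof of the Convergence Theorem\\ for Augmented Distance Matrices}
\author{Claude}
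\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short, elementary proof of the convergence theorem of Anbouhi, Mio and Okutan for metric-measure fields. The theorem says that the Wasserstein distances between the distributions of augmented distance matrices of two fields converge to the $\infty$-Gromov-Wasserstein distance between the fields. We cut the domains into small cells, count how often two matched samples visit each pair of cells, and read off a coupling from the limiting counts. The tools are Chebyshev's inequality and a diagonal subsequence of real numbers. The argument treats all exponents $1\le p\le\infty$ at once and removes the hypotheses of boundedness and completeness.
\end{abstract}

\smallskip
{\em Keywords:} metric-measure fields, Gromov-Wasserstein distance, random distance matrices.

\smallskip
{\em 2020 Mathematics Subject Classification:} 51F30, 60B05, 49Q22.

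\tableofcontents

\section{Introduction}\label{sec:intro}

\subsection{Overview}

This paper is concerned with comparing functional data through random samples. A signal on a weighted geometric domain, such as an attribute of the members of a network, can be modeled as a {\em metric-measure field}, or $mm$-field. This is a metric space with a probability measure and a 1-Lipschitz map to a fixed metric space $B$. If we draw $n$ independent points and record their mutual distances together with the values of the map, we obtain a random {\em augmented distance matrix}. Such matrices lie in a space that does not depend on the domain, so their distributions can be compared by ordinary optimal transport. The question is what this comparison measures when $n$ is large.

For metric-measure spaces, Gromov showed that the distributions of distance matrices form a complete invariant \cite{gromov}, and Vershik derived this from the law of large numbers \cite{vershik}. Gadgil and Krishnapur \cite{gk} and Ozawa \cite{ozawa} obtained inequalities relating Prokhorov distances between these distributions to distances between the spaces. Anbouhi, Mio and Okutan \cite{amo} (see also the early version \cite{amo-early}) found an exact answer for bounded $mm$-fields. When matrices are compared in the sup metric, the Wasserstein distances of every order converge to $\dgwi$, the field version of M\'emoli's Gromov-Wasserstein distance of infinite order \cite{memoli}. More recently, Xu and Wu \cite{xuwu} proved a counterpart for compact metric-measure spaces in which matrices carry an averaged $\ell^q$ metric and the limit is the Gromov-Wasserstein distance $d_{GW,q}$ of finite order $q$.

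Both \cite{amo} and \cite{xuwu} obtain the difficult inequality by approximating each space by an empirical one in $d_{GW,q}$. This uses the triangle inequality for $d_{GW,q}$, its comparison with the Wasserstein distance, and the Wasserstein convergence of empirical measures. To reach $\dgwi$, one must also show that $d_{GW,q}\to\dgwi$ as $q\to\infty$, which \cite{amo} does with Prokhorov's theorem and the portmanteau theorem. The proof in \cite{amo} further uses optimal couplings, the measurability of analytic sets, and a separate limiting argument for the Wasserstein distance of infinite order. Our goal is a proof that needs none of these steps.

\subsection{Main Results}

Let $\DX^n$ denote the distribution of the augmented distance matrix of $n$ independent points of an $mm$-field $\calX$, and $\DX$ that of an infinite independent sequence. For bounded fields, with the domains and $B$ Polish, the following statement is the convergence theorem \cite[Theorem~6.5]{amo}. Here the spaces need only be separable, and the distances may be infinite.

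\begin{maintheorem}
Any two $mm$-fields $\calX$ and $\calY$ over $B$ satisfy
\[
\lim_{n\to\infty}\dwp(\DX^n,\DY^n)=\dwp(\DX,\DY)=\dgwi(\calX,\calY)\qquad(1\le p\le\infty).
\]
\end{maintheorem}

The task is to produce a good coupling of the fields from samples $(x_i)$ and $(y_i)$ whose matrices are close. We partition both domains into small cells and tabulate the proportion of the pairs $(x_i,y_i)$ that fall in each product of cells. For typical samples of growing size, a subsequence of these tables converges to a table whose margins are exactly the masses of the cells, and such a table defines a coupling. Any two products of cells charged by this coupling are visited by one and the same pair of samples, which bounds its distortion.

Several ingredients come from earlier work. The easy upper bound is proved as in \cite{amo}. Restricting to samples that obey the law of large numbers goes back to \cite{vershik}, and intersecting two such events of high probability under a coupling is a step in \cite{gk,amo}. Cell frequencies for finite partitions are used in \cite{gk} to compare a compact space with a sample from it. The formula that turns a table into a coupling is the familiar block approximation of optimal transport (cf.\,\cite{cdps}). The simplification lies in Lemma \ref{lem:coupling}, which applies this formula to the joint frequencies of two samples and so bounds $\dgwi$ directly. The proof does not invoke any result of the works just cited.

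\subsection{Organization}

Section \ref{sec:fields} fixes the definitions, Section \ref{sec:proof} contains the entire proof, and Section \ref{sec:summary} discusses the role of the hypotheses.

\section{Metric-Measure Fields and Their Distance Matrices}\label{sec:fields}

The definitions below are those of \cite{amo}, without the requirement of completeness. Fix a separable metric space $(B,d_B)$. Recall that the Borel $\sigma$-algebra of a countable product of separable metric spaces is the product $\sigma$-algebra. Recall also that a Borel probability measure $\mu$ on a separable metric space has a smallest closed set of full measure, its support $\supp\mu$. We write $C(\alpha,\beta)$ for the set of couplings of two probability measures $\alpha$ and $\beta$.

\begin{definition}
An {\em $mm$-field} $\calX=(X,d_X,\pi_X,\mu_X)$ over $B$ consists of a separable metric space $(X,d_X)$, a 1-Lipschitz map $\pi_X\colon X\to B$, and a Borel probability measure $\mu_X$ on $X$.
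\end{definition}

\begin{definition}[Gromov-Wasserstein Distance]
Given $mm$-fields $\calX$ and $\calY$ over $B$, define the {\em cost} of a non-empty relation $R\subseteq X\times Y$ by
\[
c(R):=\max\Big\{\frac12\sup_{(x,y),(x',y')\in R}|d_X(x,x')-d_Y(y,y')|,\ \sup_{(x,y)\in R}d_B(\pi_X(x),\pi_Y(y))\Big\},
\]
and set
\[
\dgwi(\calX,\calY):=\inf_{\mu\in C(\mu_X,\mu_Y)}c(\supp\mu)\in[0,\infty].
\]
\end{definition}

This agrees with \cite[Definition~5.1]{amo} because $\supp(\mu\otimes\mu)=\supp\mu\times\supp\mu$. By continuity, a relation and its closure have the same cost.

\begin{definition}[Augmented Distance Matrices]
For $n\in\{1,2,\dots\}\cup\{\infty\}$, let $\calR_B^n$ be the set of pairs consisting of an $n\times n$ pseudo-distance matrix $(r_{ij})$ and a point $(b_i)\in B^n$, with the product topology. Put
\[
\rho_n\big((r_{ij},b_i),(r'_{ij},b'_i)\big):=\max\Big\{\frac12\sup_{i,j}|r_{ij}-r'_{ij}|,\ \sup_i d_B(b_i,b'_i)\Big\}.
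\]
An $mm$-field $\calX$ determines a continuous map $\FX^n\colon X^n\to\calR_B^n$, which sends $\bx=(x_i)$ to $(d_X(x_i,x_j),\pi_X(x_i))$, and hence a distribution $\DX^n:=(\FX^n)_*(\mu_X^n)$. We abbreviate $\DX^\infty$ to $\DX$. For $1\le p\le\infty$, the {\em Wasserstein distance} between two such distributions is
\[
\dwp(\DX^n,\DY^n):=\inf_{\nu\in C(\DX^n,\DY^n)}\|\rho_n\|_{L^p(\nu)}.
\]
\end{definition}

The function $\rho_n$ is continuous for finite $n$, and $\rho_\infty$ is a supremum of continuous functions. Thus, the sets $\{\rho_n\le t\}$ are always closed. In particular, $\rho_n$ is Borel and $\|\rho_n\|_{L^\infty(\nu)}$ is its supremum over $\supp\nu$. Directly from the definitions,
\begin{equation}\label{eq:cost}
\rho_n(\FX^n(\bx),\FY^n(\by))=c\big(\{(x_i,y_i)\}_i\big)\qquad\text{for all $\bx\in X^n$ and $\by\in Y^n$.}
\end{equation}

\section{Gromov-Wasserstein Through Cell Frequencies}\label{sec:proof}

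\begin{theorem}\label{thm:main}
Any two $mm$-fields $\calX$ and $\calY$ over $B$ satisfy
\[
\lim_{n\to\infty}\dwp(\DX^n,\DY^n)=\dwp(\DX,\DY)=\dgwi(\calX,\calY)\qquad(1\le p\le\infty).
\]
\end{theorem}

Two lemmas precede the proof. Given $\epsilon>0$, choose Borel partitions $X=\bigsqcup_{k\ge1}X_k$ and $Y=\bigsqcup_{l\ge1}Y_l$ into cells of diameter at most $\epsilon$, some possibly empty. To get them, cover each space by countably many balls of radius $\epsilon/2$ and remove from each ball the earlier ones. For finite $n$, the {\em cell frequencies} of $\bx\in X^n$ and $\by\in Y^n$ are
\[
f_k(\bx):=\frac1n\,\#\{i\colon x_i\in X_k\}\quad\text{and}\quad g_l(\by):=\frac1n\,\#\{i\colon y_i\in Y_l\}.
\]
The {\em typical} samples are the elements of the Borel sets
\begin{align*}
T_X^n&:=\{\bx\in X^n\colon |f_k(\bx)-\mu_X(X_k)|\le n^{-1/3}\text{ for all }k\},\\
T_Y^n&:=\{\by\in Y^n\colon |g_l(\by)-\mu_Y(Y_l)|\le n^{-1/3}\text{ for all }l\}.
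\end{align*}

\begin{lemma}\label{lem:typical}
Both $\mu_X^n(T_X^n)$ and $\mu_Y^n(T_Y^n)$ are at least $1-n^{-1/3}$.
\end{lemma}

\begin{proof}
Under $\mu_X^n$, the frequency $f_k$ has mean $\mu_X(X_k)$ and variance at most $\mu_X(X_k)/n$. By Chebyshev's inequality, the $k$th condition defining $T_X^n$ fails with probability at most $n^{-1/3}\mu_X(X_k)$. Now sum over $k$. The same argument applies to $Y$.
\end{proof}

\begin{lemma}\label{lem:coupling}
Let $0\le r<\infty$. Suppose that, for infinitely many $n$, there are $\bx^n\in T_X^n$ and $\by^n\in T_Y^n$ with $\rho_n(\FX^n(\bx^n),\FY^n(\by^n))\le r$. Then, $\dgwi(\calX,\calY)\le r+2\epsilon$.
\end{lemma}

\begin{proof}
For these $n$, form the joint frequencies
\[
q^n_{kl}:=\frac1n\,\#\{i\colon (x^n_i,y^n_i)\in X_k\times Y_l\}\in[0,1].
\]
Restrict $n$ to a diagonal subsequence along which every $q^n_{kl}$ converges, say to $q_{kl}$. For all $k$ and $L$,
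\[
0\le f_k(\bx^n)-\sum_{l\le L}q^n_{kl}\le 1-\sum_{l\le L}g_l(\by^n),
\]
because the right-hand side is the proportion of indices $i$ with $y_i^n\notin Y_1\cup\dots\cup Y_L$, and the middle term counts only those that also have $x_i^n\in X_k$. Since the samples are typical, letting $n\to\infty$ gives $0\le\mu_X(X_k)-\sum_{l\le L}q_{kl}\le\sum_{l>L}\mu_Y(Y_l)$. Letting $L\to\infty$, and then exchanging the roles of $X$ and $Y$, we obtain
\begin{equation}\label{eq:margins}
\sum_l q_{kl}=\mu_X(X_k)\quad\text{and}\quad\sum_k q_{kl}=\mu_Y(Y_l).
\end{equation}
In particular, $X_k$ and $Y_l$ have positive mass whenever $q_{kl}>0$, so we can use the conditional measures on these cells to define
\[
\mu:=\sum_{q_{kl}>0}q_{kl}\;\mu_X(\,\cdot\mid X_k)\otimes\mu_Y(\,\cdot\mid Y_l).
\]
By \eqref{eq:margins}, the marginals of $\mu$ are $\mu_X$ and $\mu_Y$. The relation $R:=\bigcup_{q_{kl}>0}X_k\times Y_l$ has full $\mu$-measure, so its closure contains $\supp\mu$. Hence, $\dgwi(\calX,\calY)\le c(R)$.

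To bound $c(R)$, take $(x,y)\in X_k\times Y_l$ and $(x',y')\in X_{k'}\times Y_{l'}$ with $q_{kl},q_{k'l'}>0$. For some $n$ in the subsequence, both $q^n_{kl}$ and $q^n_{k'l'}$ are positive. Thus, there are indices $i$ and $j$, possibly equal, with $(x^n_i,y^n_i)\in X_k\times Y_l$ and $(x^n_j,y^n_j)\in X_{k'}\times Y_{l'}$. As the cells have diameter at most $\epsilon$ and $\pi_X,\pi_Y$ are 1-Lipschitz,
\begin{align*}
|d_X(x,x')-d_Y(y,y')|&\le|d_X(x^n_i,x^n_j)-d_Y(y^n_i,y^n_j)|+4\epsilon\le 2r+4\epsilon,\\
d_B(\pi_X(x),\pi_Y(y))&\le d_B(\pi_X(x^n_i),\pi_Y(y^n_i))+2\epsilon\le r+2\epsilon.
\end{align*}
Therefore, $c(R)\le r+2\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $\Delta:=\dgwi(\calX,\calY)$. We first check that, for every finite $n$,
\begin{equation}\label{eq:upper}
\dwp(\DX^n,\DY^n)\le\dwp(\DX,\DY)\le\Delta.
\end{equation}
Truncation to the first $n$ indices carries a coupling of $\DX$ and $\DY$ to a coupling of $\DX^n$ and $\DY^n$ and does not increase distances, which gives the first inequality. For the second, let $\mu\in C(\mu_X,\mu_Y)$ and draw pairs $(x_i,y_i)$, $i\ge1$, independently from $\mu$. The law $\nu$ of $(\FX^\infty(\bx),\FY^\infty(\by))$ couples $\DX$ and $\DY$. Almost surely all the pairs lie in $\supp\mu$, so \eqref{eq:cost} gives $\|\rho_\infty\|_{L^p(\nu)}\le c(\supp\mu)$. Taking the infimum over $\mu$ proves \eqref{eq:upper}.

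It now suffices to show that $\liminf_n\dwp(\DX^n,\DY^n)\ge r$ whenever $0<r<\Delta$. Choose $\epsilon>0$ with $r+2\epsilon<\Delta$, and partitions as above. By Lemma \ref{lem:coupling}, for all sufficiently large $n$ we have $\rho_n>r$ on $\FX^n(T_X^n)\times\FY^n(T_Y^n)$. Fix such an $n$ and let $K_X$ and $K_Y$ be the closures of these two factors in $\calR_B^n$. By continuity, $\rho_n\ge r$ on $K_X\times K_Y$. By Lemma \ref{lem:typical}, $\DX^n(K_X)$ and $\DY^n(K_Y)$ are at least $1-n^{-1/3}$. Consequently, every $\nu\in C(\DX^n,\DY^n)$ satisfies
\begin{equation}\label{eq:lower}
\|\rho_n\|_{L^p(\nu)}\ge\int\rho_n\,d\nu\ge r\,\nu(K_X\times K_Y)\ge r\,(1-2n^{-1/3}).
\end{equation}
Taking the infimum over $\nu$ and letting $n\to\infty$ finishes the proof.
\end{proof}

\begin{remark}\label{rem:rate}
Inequality \eqref{eq:lower} holds only beyond a threshold that depends on $r$ and on the fields. For $p<\infty$, the dependence on the fields cannot be avoided. Let $B$ be a point, let $X=Y=\{0,1\}\subseteq\mathbb{R}$, and take $\mu_X(\{0\})=1/2$ and $\mu_Y(\{0\})=1/2+\delta$, where $0<\delta<1/2$. Every coupling charges both $(0,0)$ and $(1,0)$, so $\dgwi(\calX,\calY)=1/2$. However, there is a coupling with mass $\delta$ off the diagonal, and drawing $n$ independent pairs from it shows that $\dwp(\DX^n,\DY^n)\le\frac12(n\delta)^{1/p}$. For fixed $n$, this tends to $0$ with $\delta$.
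\end{remark}

\section{Summary and Discussion}\label{sec:summary}

We proved the convergence theorem of \cite{amo} by building a coupling of two fields from the joint cell frequencies of matched samples. Separability supplied the partitions, and the Lipschitz condition controlled the variation of the fields within a cell. Boundedness played no role because the law of large numbers was applied only to indicator functions. Completeness played no role because the only limits taken were limits of real numbers. When $B$ is a point, the result applies to arbitrary separable metric-measure spaces.

The rate of convergence, a question raised in \cite{amo}, is not determined by this argument. Remark \ref{rem:rate} shows that, for finite $p$, any bound on the rate must depend on the measures and not only on the geometry of the domains.

\end{document}
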